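\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\1}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{Short Proofs of Facet Bounds for Random Polytopes\\
from Product and Log-Concave Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

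\begin{document}
\maketitle

\begin{abstract}\footnotesize
We give short proofs of the theorems of Brazitikos and Pafis on the expected
number of facets of the convex hull $P_N$ of $N$ independent random points in
$\R^n$. First, let the points have law $\mu^{\otimes n}$, where $\mu$ is even,
non-degenerate and compactly supported, with right endpoint $x^*$. Hadamard's
inequality and the resampling of one coordinate yield
$\E f_{n-1}(P_N)\geq n^{n/2}e^{-C_{\mu,\alpha}n}$ for
$N=\lfloor e^{\alpha n}\rfloor$. The argument needs no regularity of $\mu$ near
$x^*$, and it covers all $0<\alpha<-\log\mu(\{x^*\})$. This threshold is sharp.

Next, let the points have any full-dimensional log-concave law. We show that
\[
 N^{-1}n^{n/2}e^{-Cn}\leq\E f_{n-1}(P_N)\leq Nn^{n/2}e^{Cn}
\]
for all $N\geq ne^n$, the upper bound being valid for all $N>n$. Neither proof
uses Cram\'er level sets, tilted measures or the slicing theorem.
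\end{abstract}

\section{Introduction}

Let $f_{n-1}(P)$ denote the number of facets of a polytope $P\subset\R^n$, with
the convention that it is zero if $\dim P<n$. Fukuda and Ziegler asked for the
growth of
\[
 g(n)=\max\{f_{n-1}(\conv V):V\subset\{0,1\}^n\};
\]
see \cite{Ziegler}. B\'ar\'any and P\'or \cite{BaranyPor}, building on work of
Dyer, F\"uredi and McDiarmid \cite{DFM}, showed that a random set $V$ produces
$(cn/\log n)^{n/4}$ facets. Gatzouras, Giannopoulos and Markoulakis
\cite{GGM2005,GGM2007} raised the exponent to $n/2$, and Friedland
\cite{Friedland} removed the logarithm. Castillo and Ferroni \cite{CF} have
since obtained
\[
 g(n)\geq(n-\lceil2\log_2n\rceil-1)!\qquad(n\geq10)
\]
from an explicit construction, which does not concern random polytopes.

Brazitikos and Pafis \cite{BP} proved that the scale $n^{n/2}$ occurs for two
large classes of random polytopes $P_N=\conv\{X_1,\ldots,X_N\}$, where the $X_i$
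are independent and identically distributed. In the first class the law is
$\mu^{\otimes n}$, for a non-degenerate even compactly supported $\mu$ with
\begin{equation}\label{eq:endpoint}
 \mu([x^*-s,x^*])\asymp s^\kappa\qquad(s\downarrow0)
\end{equation}
at the right endpoint $x^*$ of its support. For small fixed $\alpha>0$,
$N=\lfloor e^{\alpha n}\rfloor$ and large $n$, they obtain
\begin{equation}\label{eq:intro-product}
 \E f_{n-1}(P_N)\geq n^{n/2}e^{-C_{\mu,\alpha}n}.
\end{equation}
In the second class the law is an arbitrary full-dimensional log-concave
measure. Here they find, for large $n$, some $T\in[n,2n]$ such that
\begin{equation}\label{eq:intro-lc}
 n^{n/2}e^{-Cn}\leq\E f_{n-1}(P_N)\leq n^{n/2}e^{Cn},
 \qquad N=\lceil e^Tn^{3/2}\rceil,
\end{equation}
and they prove that
\begin{equation}\label{eq:intro-upper}
 \E f_{n-1}(P_N)\leq C^nNn^{(n-3)/2},\qquad N\geq2n.
\end{equation}
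Later work of Pafis \cite{PafisCaps,PafisWet} determines the order of the
expected face numbers for log-concave measures when $N\to\infty$, up to
constants depending on the dimension.

The proofs of \eqref{eq:intro-product} in \cite{BP}, and in \cite{Friedland} for
random signs, compare $P_N$ with two nearby level sets of the Cram\'er
transform. They need sharp tail estimates, obtained from exponential tilts and
the Berry--Esseen theorem, together with VC $\varepsilon$-nets and surface area
bounds. The proofs of \eqref{eq:intro-lc} and \eqref{eq:intro-upper} in
\cite{BP} also rest on tilts, and they invoke the solution of the slicing
problem \cite{KlartagLehec}.

In this paper we prove all three statements without these tools, and the
simpler arguments give somewhat more. Theorem~\ref{thm:product} establishes
\eqref{eq:intro-product} without the assumption \eqref{eq:endpoint}, for every
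$0<\alpha<-\log\mu(\{x^*\})$. Corollary~\ref{cor:window} establishes
\eqref{eq:intro-lc} for every $T\in[n,2n]$, and Theorem~\ref{thm:upper} contains
\eqref{eq:intro-upper}. The non-log-concave counterexample in
\cite[Section~3]{BP} is already elementary, and we do not return to it.

Here is the idea in the product case. By Hadamard's inequality, a simplex
spanned by the origin and $n$ points of $[-1,1]^n$ has volume at most
$n^{n/2}/n!$. The random polytope contains a cube of fixed side length, so
$(cn)^{n/2}$ simplices are needed to cover its boundary. The only obstacle is
that many of them might lie in one facet. By resampling one coordinate we show
that, if a hyperplane meets a slightly smaller cube, then the closed half-space
beyond it has at most a constant times the measure of the open one. Thus,
excluding extra sample points from such a hyperplane costs no more than
multiplying the sample size by a constant, which changes the count by a factor
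$C^n$.

In the log-concave case we start, as in \cite{BP}, from the
Blaschke--Petkantschin formula and a random simplex estimate, of which we need
only the elementary half. In place of tilts we use the inequality
$rp\geq\frac12\pi\log(1/\pi)$, where $r$ is the distance of a hyperplane from
the barycenter, $p$ is the mass of the section and $\pi$ is the measure of the
cap. For the lower bound, we integrate $r^{-n}$ over all directions and obtain
the volume of a polar body. This is bounded below by the Bourgain--Milman
inequality, which is also used in \cite{BP} and is the only deep result we
cite. For the upper bound, we use the fact that the cones from the barycenter
over the facets have total measure at most one.

Several of these devices have a history. Dividing a volume by Hadamard's bound
is the classical way to bound the size of a triangulation of the cube from
below; see \cite{Smith}. Volumes of cones over facets appear in B\'ar\'any's
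upper bound for $g(n)$, presented in \cite{Ziegler}, and in the work of Klartag
and Kozma on random polytopes \cite{KlartagKozma}. The comparison of two sample
sizes is in the spirit of Clarkson and Shor \cite{ClarksonShor}.
Lemma~\ref{lem:ties} is a simple relative of the local tail inequalities in
\cite{DevroyeLugosi,KellerKlein}, and the first inclusion in
Lemma~\ref{lem:position} is a weak form of results in \cite{GH,LPRT}.

\section{Product measures with compact support}

In this section $\mu\neq\delta_0$ is an even probability measure on $\R$ with
compact support. Dilations do not change the number of facets, so we take
$x^*=1$. Thus $\mu$ is supported in $[-1,1]$, and $\mu([\tau,1])>0$ for every
$\tau<1$. Let $X_1,X_2,\ldots$ be independent with law $\mu_n=\mu^{\otimes n}$,
and put
\[
 r^*=-\log\mu(\{1\})\in(0,\infty].
\]
For $\theta\in\R^n$ we write
\[
 q_>(\theta)=\mu_n(\{x:\ip{\theta}{x}>1\}),
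 \qquad
 q_\geq(\theta)=\mu_n(\{x:\ip{\theta}{x}\geq1\}).
\]

\subsection{Two probabilistic estimates}

\begin{lemma}\label{lem:ties}
For every $\eta\in(0,1)$ there is an integer $\Gamma=\Gamma(\mu,\eta)\geq1$ such
that, for all $n$ and all $\theta\in\R^n$ with $\eta\norm{\theta}_1\geq1$,
\[
 q_\geq(\theta)\leq\Gamma q_>(\theta).
\]
\end{lemma}

\begin{proof}
Since $\mu$ is even, we may assume that all $\theta_j\geq0$. Let $X$, $\xi$ and
$J$ be independent, with $X\sim\mu_n$, $\xi\sim\mu$ and
$\Prob(J=j)=\theta_j/\norm{\theta}_1$. Replace the $J$-th coordinate of $X$ by
$\xi$. The resulting vector $X'$ again has law $\mu_n$.

Condition on $X=x$, where $x\in[-1,1]^n$ and $\ip{\theta}{x}=1$. Then
$\E x_J=1/\norm{\theta}_1\leq\eta$. With $\tau=(1+\eta)/2$, Markov's inequality
for the non-negative variable $1+x_J$ gives
\[
 \Prob(x_J<\tau\leq\xi)
 \geq\left(1-\frac{1+\eta}{1+\tau}\right)\mu([\tau,1])=:\beta>0.
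\]
On this event $\ip{\theta}{X'}=1+\theta_J(\xi-x_J)>1$. Hence
\[
 q_>(\theta)=\Prob(\ip{\theta}{X'}>1)
 \geq\beta\,\Prob(\ip{\theta}{X}=1)
 =\beta\bigl(q_\geq(\theta)-q_>(\theta)\bigr),
\]
and we may take $\Gamma=\lceil1+1/\beta\rceil$.
\end{proof}

\begin{lemma}\label{lem:position}
Let $0<\alpha<r^*$. There are $\delta,\rho\in(0,1)$, depending only on $\mu$ and
$\alpha$, such that if $M=e^{\alpha n+o(n)}$, then with probability tending to
one the polytope $P=P_M$ satisfies
\begin{equation}\label{eq:position}
 [-\delta,\delta]^n\subset P\subset\{x:x_1+\cdots+x_n<\rho n\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $a=\mu([1/2,1])>0$, choose $\gamma\in(0,1)$ with
$a^\gamma\geq e^{-\alpha/2}$, and set $\delta=\gamma/4$. Let $X\sim\mu_n$ and
$\norm{\theta}_1=1$. The $k=\lceil\gamma n\rceil$ largest numbers $|\theta_j|$
have sum at least $\gamma$. So, with probability at least $a^k$, the
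corresponding coordinates contribute at least $\gamma/2$ to $\ip{\theta}{X}$.
The contribution of the other coordinates is independent and symmetric.
Therefore
\[
 \Prob(\ip{\theta}{X}\geq2\delta)\geq\tfrac12a^k\geq\tfrac12ae^{-\alpha n/2}.
\]
The unit sphere of $\ell_1^n$ has a $\delta$-net, in the $\ell_1$ metric, with at
most $(3/\delta)^n$ points. Outside an event of probability at most
\[
 (3/\delta)^n\exp\bigl(-\tfrac12aMe^{-\alpha n/2}\bigr)=o(1),
\]
we have $\max_{i\leq M}\ip{\theta}{X_i}\geq2\delta$ for all $\theta$ in the net.
Since $\norm{X_i}_\infty\leq1$, this maximum is then at least $\delta$ on the
whole sphere, which is the first inclusion.

Let $\xi\sim\mu$. As $s\to\infty$, we have
$\E e^{s(\xi-1)}\to\mu(\{1\})<e^{-\alpha}$. We can therefore choose $s>0$, and
then $\rho\in(0,1)$, such that $b:=\E e^{s(\xi-\rho)}<e^{-\alpha}$. By Markov's
inequality, the second inclusion fails with probability at most $Mb^n=o(1)$.
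\end{proof}

\subsection{A geometric estimate}

Given $\eta\in(0,1)$, call an $n$-tuple of vectors in $\R^n$ \emph{admissible}
if it is linearly independent and its affine hull $\{x:\ip{\theta}{x}=1\}$
satisfies $\eta\norm{\theta}_1\geq1$. We call $\theta$ the \emph{normal} of the
tuple.

\begin{lemma}\label{lem:volume}
Let $0<\delta<1$ and $0<\rho<\eta<1$. Suppose that $v_1,\ldots,v_M\in[-1,1]^n$
and that $P=\conv\{v_1,\ldots,v_M\}$ satisfies \eqref{eq:position}. Then there
are at least
\[
 \left(\frac{\delta(\eta-\rho)}{e}\right)^nn^{n/2}
\]
sets $I\subset\{1,\ldots,M\}$ of size $n$ such that $(v_i)_{i\in I}$ is
admissible and its normal satisfies $\ip{\theta}{v_j}\leq1$ for all $j$.
\end{lemma}

\begin{proof}
Let $z\in[\rho,\eta]^n$. By \eqref{eq:position}, $\delta z\in P$ and
$z\notin P$, so some point $w$ of the segment $[\delta z,z]$ lies in a facet $F$
of $P$. The origin is interior to $P$, so the inequality defining $F$ can be
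written as $\ip{\theta}{x}\leq1$. Since $w\in[0,\eta]^n$,
\[
 1=\ip{\theta}{w}\leq\eta\norm{\theta}_1.
\]
By Carath\'eodory's theorem, $w$ lies in the convex hull of $n$ affinely
independent vertices $(v_i)_{i\in I}$ of $F$. They are linearly independent
because $0\notin\aff F$. Thus $I$ has the required properties, and
\[
 \delta z\in[0,w]\subset S_I:=\conv\bigl(\{0\}\cup\{v_i:i\in I\}\bigr).
\]
The simplices $S_I$ therefore cover the cube $[\delta\rho,\delta\eta]^n$, whose
volume is $\delta^n(\eta-\rho)^n$. By Hadamard's inequality, each of them has
volume at most $n^{n/2}/n!\leq e^nn^{-n/2}$.
\end{proof}

\subsection{The lower bound for product measures}

\begin{theorem}\label{thm:product}
Let $0<\alpha<r^*$ and $N=\lfloor e^{\alpha n}\rfloor$. For all sufficiently
large $n$,
\[
 \E f_{n-1}(P_N)\geq n^{n/2}e^{-C_{\mu,\alpha}n}.
\]
\end{theorem}

\begin{proof}
Take $\delta,\rho$ from Lemma~\ref{lem:position}, put $\eta=(1+\rho)/2$, and take
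$\Gamma$ from Lemma~\ref{lem:ties}. Let $n$ be so large that $N>n$, and define a
second sample size by
\[
 M-n=2\Gamma(N-n).
\]
Let $\cA$ be the event that $(X_1,\ldots,X_n)$ is admissible, and on $\cA$ let
$\theta$ be its normal. Since $M=e^{\alpha n+o(n)}$, the polytope $P_M$ satisfies
\eqref{eq:position} with probability at least $1/2$ for large $n$. Computing
the expected number of the sets $I$ in Lemma~\ref{lem:volume}, we get
\begin{equation}\label{eq:weak}
 \binom Mn\E\Bigl[\1_{\cA}\bigl(1-q_>(\theta)\bigr)^{M-n}\Bigr]
 \geq\frac12\left(\frac{\delta(\eta-\rho)}{e}\right)^nn^{n/2}.
\end{equation}

Now let $I\subset\{1,\ldots,N\}$ index an admissible tuple with normal
$\theta_I$, and suppose that $\ip{\theta_I}{X_j}<1$ for all other $j\leq N$.
Then $P_N$ is full-dimensional and $\conv\{X_i:i\in I\}$ is a facet of it.
Different sets $I$ of this kind give different facets. Hence
\begin{equation}\label{eq:strict}
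 \E f_{n-1}(P_N)
 \geq\binom Nn\E\Bigl[\1_{\cA}\bigl(1-q_\geq(\theta)\bigr)^{N-n}\Bigr].
\end{equation}

It remains to compare the two expressions. By symmetry,
$q_\geq(\theta)\leq1/2$. So, on $\cA$, Lemma~\ref{lem:ties} gives
\[
 1-q_\geq(\theta)\geq e^{-2q_\geq(\theta)}\geq e^{-2\Gamma q_>(\theta)}
 \geq\bigl(1-q_>(\theta)\bigr)^{2\Gamma}.
\]
Also $M-j\leq2\Gamma(N-j)$ for $0\leq j<n$, and so
$\binom Mn\leq(2\Gamma)^n\binom Nn$. From \eqref{eq:weak} and \eqref{eq:strict}
we conclude that
\[
 \E f_{n-1}(P_N)
 \geq\frac12\left(\frac{\delta(\eta-\rho)}{2e\Gamma}\right)^nn^{n/2}.
 \qedhere
\]
\end{proof}

\begin{corollary}[Random $0/1$ polytopes]
Let $0<\alpha<\log2$. For large $n$, the convex hull of
$\lfloor e^{\alpha n}\rfloor$ independent uniform points of $\{0,1\}^n$ has at
least $(c_\alpha n)^{n/2}$ facets in expectation.
\end{corollary}

\begin{proof}
Up to an affine map, this is the case $\mu=\frac12(\delta_{-1}+\delta_1)$ of
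Theorem~\ref{thm:product}, for which $r^*=\log2$.
\end{proof}

\section{Why the sample size must be restricted}

The number $r^*$ in Theorem~\ref{thm:product} cannot be replaced by a larger
one. We keep the notation of the previous section.

\begin{proposition}
If $\alpha>r^*$ and $N=\lfloor e^{\alpha n}\rfloor$, then
$\E f_{n-1}(P_N)=2n+o(1)$.
\end{proposition}

\begin{proof}
Each vertex of $[-1,1]^n$ has mass $e^{-r^*n}$. Hence $P_N=[-1,1]^n$ outside an
event of probability at most $2^n\exp(-Ne^{-r^*n})$. This is doubly
exponentially small in $n$, while $f_{n-1}(P_N)\leq N^n\leq e^{\alpha n^2}$
always.
\end{proof}

\section{Log-concave measures}

From now on $c,C>0$ denote absolute constants whose values may change. We use
the following classical facts. For the first three, and for the fact that a
full-dimensional log-concave probability measure has a bounded log-concave
density and finite moments, see \cite[Chapters~1--2]{BGVV}.
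\begin{itemize}
\item \emph{Pr\'ekopa's theorem.} If $Z$ is a log-concave random vector, then
$r\mapsto\Prob(\ip{Z}{u}\geq r)$ is log-concave for every $u$.
\item \emph{Gr\"unbaum's lemma.} Such a $Z$ lies in any given closed half-space
containing $\E Z$ with probability at least $1/e$.
\item \emph{Borell's lemma.} For such a $Z$ and every seminorm,
$\E\norm{Z}\geq c(\E\norm{Z}^2)^{1/2}$.
\item \emph{The Bourgain--Milman inequality} \cite{BourgainMilman}. If a convex
body $K\subset\R^n$ contains the origin in its interior, then
$\vol_n(K)\vol_n(K^\circ)\geq(c/n)^n$.
\item \emph{The Blaschke--Petkantschin formula}
\cite[Theorem~7.2.7]{SchneiderWeil}. Let $H(u,r)=\{x:\ip{x}{u}=r\}$, let $du$ be
surface measure on $S^{n-1}$, and let
$\Delta(z)=\vol_{n-1}(\conv\{z_1,\ldots,z_n\})$. For measurable $\varphi\geq0$,
\[
 \int_{(\R^n)^n}\varphi(x)\,dx
 =(n-1)!\int_{S^{n-1}}\int_0^\infty\int_{H(u,r)^n}
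 \varphi(z)\Delta(z)\,dz\,dr\,du.
\]
\end{itemize}

\subsection{Two estimates for log-concave densities}

Both parts of the next lemma are known, and we include their short proofs. The
second is the half of \cite[Lemma~4.1]{BP} that does not depend on the slicing
theorem.

\begin{lemma}\label{lem:density}
Let $Z_0,\ldots,Z_d$ be independent with a log-concave density $g$ on $\R^d$.
Then
\begin{equation}\label{eq:power}
 \int g^s\leq s^{-d}\norm{g}_\infty^{s-1}\qquad(0<s<1)
\end{equation}
and
\begin{equation}\label{eq:simplex}
 \norm{g}_\infty\,\E\vol_d\bigl(\conv\{Z_0,\ldots,Z_d\}\bigr)
 \geq\frac{c^d}{\sqrt{d!}}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:power}, integrate $g(x)^sg(y)^{1-s}\leq g(sx+(1-s)y)$ over $x$ and
take the supremum over $y$.

The left-hand side of \eqref{eq:simplex} is affinely invariant, so we may assume
that $g$ has mean zero and identity covariance. Then the centered ball of
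radius $\sqrt{2d}$ carries at least half of the mass. Its volume is at most
$C^d$, so $\norm{g}_\infty\geq c^d$.

If $A$ is an affine subspace of codimension $k$ and $a\in A$, then
$\dist(Z_i,A)$ is a seminorm of $Z_i-a$ with second moment at least $k$. By
Borell's lemma, $\E\dist(Z_i,A)\geq c\sqrt k$. Now
\[
 d!\vol_d\bigl(\conv\{Z_0,\ldots,Z_d\}\bigr)
 =\prod_{i=1}^d\dist\bigl(Z_i,\aff\{Z_0,\ldots,Z_{i-1}\}\bigr).
\]
Integrating over $Z_d,Z_{d-1},\ldots,Z_1$ in turn, we see that this product has
expectation at least $c^d\sqrt{d!}$.
\end{proof}

\subsection{Level sets, caps and facets}

Let $n\geq2$, and let $X_1,X_2,\ldots$ be independent with a full-dimensional
log-concave law $\mu$ on $\R^n$, with density $f$. After a translation and a
dilation we may assume that
\[
 \E X_1=0,\qquad\norm{f}_\infty=1.
\]
For $u\in S^{n-1}$ and $r\in\R$ put
\[
 p=p(u,r)=\int_{H(u,r)}f,
 \qquad
 \pi=\pi(u,r)=\int_r^\infty p(u,s)\,ds=\mu(\{x:\ip{x}{u}\geq r\}),
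\]
and let $\cC=\{(u,r):0<\pi(u,r)\leq e^{-2}\}$ be the set of small caps. We need
two standard consequences of log-concavity.

\begin{lemma}\label{lem:level}
For $t\geq4n$, the closure $K_t$ of $\{f\geq e^{-t}\}$ is a convex body with the
origin in its interior, and
\[
 \vol_n(K_t)\leq(et/n)^n,\qquad\mu(\R^n\setminus K_t)\leq2^ne^{-t/2}.
\]
In particular, $f(0)\geq e^{-4n}$.
\end{lemma}

\begin{proof}
By \eqref{eq:power} with $s=n/t$ and with $s=1/2$,
\[
 e^{-n}\vol_n(K_t)\leq\int f^{n/t}\leq(t/n)^n,
 \qquad
 \mu(\R^n\setminus K_t)\leq e^{-t/2}\int f^{1/2}\leq2^ne^{-t/2}<\frac1e.
\]
The closed convex set $K_t$ thus has finite positive volume, so it is a convex
body. If the origin were not interior to it, an open half-space with the origin
on its boundary would miss $K_t$, contrary to Gr\"unbaum's lemma. Finally,
$f\geq e^{-t}$ on the interior of $K_t$, by convexity of $\{f\geq e^{-t}\}$.
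\end{proof}

\begin{lemma}\label{lem:cap}
On $\cC$ we have $r>0$, and almost everywhere on $\cC$,
\[
 rp\geq\tfrac12\pi\log(1/\pi)\geq\pi.
\]
\end{lemma}

\begin{proof}
Fix $u$. The function $\psi(r)=-\log\pi(u,r)$ is non-decreasing and convex, and
$\psi(0)\leq1$ by Gr\"unbaum's lemma. If $2\leq\psi(r)<\infty$, then $r>0$, and
for almost every such $r$,
\[
 rp/\pi=r\psi'(r)\geq\psi(r)-\psi(0)\geq\psi(r)/2\geq1.\qedhere
\]
\end{proof}

For $H=H(u,r)$ with $0<p<\infty$, let $\E_H$ denote expectation over independent
points $Z_1,\ldots,Z_n\in H$ with density $f/p$. Write
$\Delta=\Delta(Z_1,\ldots,Z_n)$ and $D=\sup_Hf\leq1$. By \eqref{eq:simplex} with
$d=n-1$,
\begin{equation}\label{eq:section}
 D\,\E_H\Delta\geq\frac{c^np}{\sqrt{n!}}.
\end{equation}

Let $N>n$. Almost surely the sample is in general position, and $n$ sample
points in $H(u,r)$ span a facet with outer normal $u$ exactly when the other
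$N-n$ points satisfy $\ip{x}{u}<r$. Let $w\geq0$ be a measurable function of a
simplex and a choice of its unit normal. The Blaschke--Petkantschin formula
gives
\begin{equation}\label{eq:weighted}
 \E\sum_{F}w(F)
 =\binom Nn(n-1)!\int_{S^{n-1}}\int_\R
 (1-\pi)^{N-n}p^n\,\E_H[\Delta w]\,dr\,du,
\end{equation}
where the sum runs over the facets of $P_N$ with their outer normals. Here $r$
ranges over all of $\R$, so that each hyperplane appears once with each
orientation. In particular,
\begin{equation}\label{eq:count}
 \E f_{n-1}(P_N)=\binom Nn\int(1-\pi)^{N-n}\,dm,
 \qquad
 dm=(n-1)!\,p^n\,\E_H\Delta\,dr\,du.
\end{equation}
The same formula, with $\varphi(x)=\prod_if(x_i)$, shows that the measure $m$ on
$S^{n-1}\times\R$ has total mass $2$.

\subsection{The lower bound for log-concave measures}

\begin{theorem}\label{thm:lower}
Let $\mu$ be a full-dimensional log-concave probability measure on $\R^n$,
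$n\geq2$. If $L=\log(N/n)\geq2$, then
\[
 \E f_{n-1}(P_N)\geq\frac{n^{n/2}}{N}
 \left(c\min\left\{1,\frac Ln\right\}\right)^n.
\]
\end{theorem}

\begin{proof}
Put $\varepsilon=n/N=e^{-L}$, $t=2L+4n$ and $K=K_t$, and let $h_K$ be the support
function of $K$. For $u\in S^{n-1}$ let
\[
 R_u=\{r:\varepsilon/2\leq\pi(u,r)\leq\varepsilon\},
 \qquad\text{so that}\qquad
 \int_{R_u}p\,dr=\varepsilon/2.
\]
By Lemma~\ref{lem:level},
$\mu(\R^n\setminus K)\leq\varepsilon(2/e^2)^n<\varepsilon/2$. Hence $r<h_K(u)$ on
$R_u$. Using Lemma~\ref{lem:cap}, we obtain almost everywhere on $R_u$
\[
 p\geq\frac{\varepsilon L}{4h_K(u)},
 \qquad
 (1-\pi)^{N-n}\geq e^{-2\varepsilon N}=e^{-2n}.
\]
Since $D\leq1$, \eqref{eq:section} gives $dm\geq c^n\sqrt{n!}\,p^{n+1}\,dr\,du$.
Also $\binom Nn\geq\varepsilon^{-n}$. Restricting the integral in
\eqref{eq:count} to $r\in R_u$, we get
\[
 \E f_{n-1}(P_N)
 \geq c^n\sqrt{n!}\,\varepsilon L^n\int_{S^{n-1}}h_K(u)^{-n}\,du.
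\]
The last integral equals $n\vol_n(K^\circ)$. Since $\vol_n(K)\leq(et/n)^n$, it is
at least $(c/t)^n$ by the Bourgain--Milman inequality. The theorem follows,
because $L/t\geq\frac16\min\{1,L/n\}$, $\varepsilon\geq1/N$ and
$n!\geq(n/e)^n$.
\end{proof}

\subsection{The upper bound for log-concave measures}

\begin{theorem}\label{thm:upper}
Let $\mu$ be a full-dimensional log-concave probability measure on $\R^n$,
$n\geq2$. For every $N>n$,
\[
 \E f_{n-1}(P_N)\leq C^nNn^{(n-3)/2}.
\]
\end{theorem}

\begin{proof}
We first bound from below the measure of the cone
$S=\conv\{0,Z_1,\ldots,Z_n\}$ over a random simplex in $H(u,r)$, where
$(u,r)\in\cC$. Put $W=\prod_{i=1}^nf(Z_i)^{1/(n+1)}$. By concavity, the average
of $\log f$ over $S$ is at least its average over the $n+1$ vertices. Jensen's
inequality and Lemma~\ref{lem:level} therefore give
\[
 \mu(S)\geq\vol_n(S)\,f(0)^{1/(n+1)}W\geq e^{-4}\,\frac{r\Delta}{n}\,W.
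\]
By \eqref{eq:power}, applied to the density $f/p$ on $H$ with $s=n/(n+1)$,
\[
 \E_HW^{-1}
 \leq\left(\Bigl(1+\frac1n\Bigr)^{n-1}D^{-1/(n+1)}\right)^n
 \leq\frac{e^n}{D}.
\]
So $\E_H[\Delta^2W]\geq e^{-n}D(\E_H\Delta)^2$ by the Cauchy--Schwarz inequality.
Together with \eqref{eq:section} and Lemma~\ref{lem:cap}, this shows that almost
everywhere on $\cC$,
\begin{equation}\label{eq:cone}
 \E_H[\Delta\,\mu(S)]
 \geq\frac{c^n}{\sqrt{n!}}\,rp\,\E_H\Delta
 \geq\frac{c^n}{\sqrt{n!}}\,\pi\,\E_H\Delta.
\end{equation}

Let $M>n$, and consider the facets $F$ of $P_M$ with $(u,r)\in\cC$. Since $r>0$,
a ray from the origin can meet such a facet only at the last point of the ray
in $P_M$. The cones $\conv(\{0\}\cup F)$ thus have disjoint interiors, and their
$\mu$-measures sum to at most $1$. By \eqref{eq:weighted} with
$w=\mu(S)\1_{\cC}$, and by \eqref{eq:cone},
\begin{equation}\label{eq:allM}
 \binom Mn\int_{\cC}\pi(1-\pi)^{M-n}\,dm\leq C^n\sqrt{n!}\qquad(M>n).
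\end{equation}
On $\cC$ we have $(1-\pi)^{N-n}=\sum_{M\geq N}\pi(1-\pi)^{M-n}$. Moreover, since
$n\geq2$,
\[
 \sum_{M\geq N}\binom Nn\binom Mn^{-1}
 \leq\sum_{M\geq N}\frac{N(N-1)}{M(M-1)}=N.
\]
By \eqref{eq:allM}, the set $\cC$ therefore contributes at most $C^nN\sqrt{n!}$
to \eqref{eq:count}.

The set $\{\pi=0\}$ contributes nothing, since $p=0$ almost everywhere on it.
The set $\{\pi>e^{-2}\}$ contributes at most
$2\binom Nn(1-e^{-2})^{N-n}\leq2e^{2n}$, because the binomial probability
$\binom Nne^{-2n}(1-e^{-2})^{N-n}$ is at most $1$. Thus
\[
 \E f_{n-1}(P_N)\leq C^nN\sqrt{n!}+2e^{2n},
\]
and the theorem follows from $1\leq\sqrt{n!}\leq n^{n/2}\leq2^nn^{(n-3)/2}$.
\end{proof}

\begin{corollary}[The exponential window]\label{cor:window}
Let $\mu$ be a full-dimensional log-concave probability measure on $\R^n$,
$n\geq2$. For every $T\in[n,2n]$ and $N=\lceil e^Tn^{3/2}\rceil$,
\[
 n^{n/2}e^{-Cn}\leq\E f_{n-1}(P_N)\leq n^{n/2}e^{Cn}.
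\]
More generally, if $0<a<b$ are fixed and $n$ is large, these bounds hold for all
$e^{an}\leq N\leq e^{bn}$, with $C$ depending only on $a$ and $b$.
\end{corollary}

\begin{proof}
In the first case $\log(N/n)\geq n$ and $N\leq e^{4n}$. In the second case
$\log(N/n)\geq an/2\geq2$ for large $n$. Apply Theorems~\ref{thm:lower}
and~\ref{thm:upper}.
\end{proof}

\end{document}
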